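# A one-page proof of the mean-field limit for Markov processes on random networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Lücke, Heitzig, Koltai, Molkenthin and Winkelmann on large population limits of Markov processes on random networks. We expand the squared error over one small time step, freeze the error once it exceeds $\varepsilon$, and apply Markov's inequality. The proof starts from the definition of the jump rates and quotes no limit theorem, representation theorem or martingale inequality. It also gives an error bound of optimal order.

## 1. The theorem

Fix $M\ge2$ states and $K\ge1$ classes, and write $[N]=\{1,\dots,N\}$. For each $\ell$, let $G_\ell$ be a random graph on $N=N_\ell$ nodes, where $N_\ell\to\infty$. Each node $i$ has a class $s_i=s_i^\ell\in[K]$.

Given the graph $G_\ell=G$ and the initial state, $X^\ell$ is the right-continuous Markov chain on $[M]^N$ in which node $i$ changes from $x_i$ to $n\ne x_i$ at rate $(Q_i^G(x))_{x_i,n}$. The initial state may be random and may depend on the graph. We observe the vector $C^\ell(x)\in[0,1]^{MK}$ of shares

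$$
C^\ell_{(m,k)}(x)=\frac1N\,\#\{i: x_i=m,\ s_i=k\}.
$$

A jump has *type* $r=(m,k,n)$ if a node of class $k$ changes from state $m$ to state $n\neq m$. There are $R=MK(M-1)$ types. A jump of type $r$ changes $C^\ell$ by $v_r/N$, where $v_r=\mathbf e_{(n,k)}-\mathbf e_{(m,k)}$ has Euclidean norm $|v_r|=\sqrt2$. The total rate of such jumps is

$$
\alpha_r^G(x)=\sum_{i:\,x_i=m,\ s_i=k}(Q_i^G(x))_{m,n}.
$$

Let $\tilde\alpha_r:\mathbb R^{MK}\to\mathbb R$ be Lipschitz functions, and put

$$
F=\sum_r\tilde\alpha_r\,v_r,\qquad
D_\ell=\max_{x,\,r}\left|\frac{\alpha_r^{G_\ell}(x)}{N_\ell}-\tilde\alpha_r\big(C^\ell(x)\big)\right|.
$$

**Theorem** ([1, Theorem 3.1]). *Suppose that $D_\ell\to0$ and $C^\ell(X^\ell_0)\to c_0\in\mathbb R^{MK}$ in probability. Let $c$ solve $c'=F(c)$ with $c(0)=c_0$. Then for every $T>0$,*

$$
\sup_{0\le t\le T}\big|C^\ell(X^\ell_t)-c(t)\big|\longrightarrow0\quad\text{in probability.}
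$$

In [1] the first hypothesis is written equivalently as $\mathbb P(D_\ell\ge\varepsilon)\le f_\varepsilon(\ell)\to0$ for each $\varepsilon>0$. That paper also assumes a uniform bound on the rates of individual nodes, which we do not need. The choice of norm on $\mathbb R^{MK}$ is immaterial.

## 2. Known proofs, and what is new

The theorem extends Kurtz's law of large numbers [2]. The proof in [1] represents the process through randomly time-changed Poisson processes. It then uses the functional law of large numbers for those processes, an auxiliary lemma on time integrals of random errors, and Gronwall's lemma.

The simplest earlier route to the full statement that I know is the $L^2$ argument presented by Darling and Norris [3, Theorem 4.1], applied conditionally on the graph. It splits off a martingale, estimates its second moment, bounds its supremum by Doob's inequality, and applies Gronwall's lemma path by path. This remains the usual proof of such limits; see [4, Theorem 4.1] for a recent instance. Warnke's short proof in discrete time [5] has the same structure, with the Azuma–Hoeffding inequality in place of Doob's.

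More elementary arguments are known for the mean-square error at a *fixed* time. Armbruster [6] uses moment equations, under additional smoothness assumptions. Averboukh [7, Lemma 2], working on Markov games, uses a one-step inequality of the same form as (2) below. Neither result bounds the supremum along a sample path, which the theorem requires.

**What is new** is a proof of the full theorem that is as elementary as these fixed-time arguments. The point is that the one-step inequality holds trivially for a process that does not move. It therefore survives freezing the error, and the fixed-time bound for the frozen error is already a bound on the supremum. Noise and drift never need separate treatment.

| Task | In [1] | In [3] | Here |
|---|---|---|---|
| Describe the process | Random time change | Martingale decomposition | Definition of the rates |
| Bound the noise | Functional law of large numbers | Martingale second-moment estimate | Expand a square |
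| Handle the supremum | The same law | Doob's inequality | Freeze, then Markov's inequality |
| Propagate the error | Pathwise Gronwall lemma | Pathwise Gronwall lemma | $(1+2Lh)^{T/h}\le e^{2LT}$ |

The devices themselves are classical. Stopping at a first exit is the idea behind Kolmogorov's maximal inequality and Kushner's stochastic Lyapunov method [8]. The contribution is to replace the usual proof by this single estimate. Section 3 is the complete argument.

## 3. The proof

Let $X$ be a right-continuous Markov chain on a finite set $S$, with jump rates $q(x,y)$ and a fixed initial state. For a map $C:S\to\mathbb R^d$, define

$$
b(x)=\sum_{y\ne x}q(x,y)\big(C(y)-C(x)\big),\qquad
a(x)=\sum_{y\ne x}q(x,y)\,\big|C(y)-C(x)\big|^2.
$$

**Lemma.** *Let $F:\mathbb R^d\to\mathbb R^d$ be $L$-Lipschitz, let $c'=F(c)$ on $[0,T]$, and put $Z_t=C(X_t)-c(t)$. Suppose that $|b(x)-F(C(x))|\le\delta$ and $a(x)\le\sigma$ for all $x$. Then for every $\varepsilon>0$,*

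$$
\mathbb P\Big(\sup_{t\le T}|Z_t|>\varepsilon\Big)\le
\frac{e^{2LT}}{\varepsilon^2}\Big(|Z_0|^2+T(2\varepsilon\delta+\sigma)\Big).\tag{1}
$$

*Proof.* The chain is fixed throughout, and only the time step $h$ tends to $0$.

**Expand the square.** Condition on $X_t=x$, and suppose that $z=C(x)-c(t)$ satisfies $|z|\le\varepsilon$. At time $t+h\le T$ the chain is at $y\ne x$ with probability $hq(x,y)+o(h)$, and $c$ has moved by $hF(c(t))+o(h)$. So the increment $\xi=Z_{t+h}-z$ satisfies

$$
\mathbb E\,\xi=h\big(b(x)-F(c(t))\big)+o(h),\qquad
\mathbb E|\xi|^2=h\,a(x)+o(h).
$$

The errors are uniform in $x$ and $t$, because $S$ is finite and $c'$ is uniformly continuous. Since $|b(x)-F(c(t))|\le\delta+L|z|$, we obtain

$$
\mathbb E|z+\xi|^2=|z|^2+2\langle z,\mathbb E\,\xi\rangle+\mathbb E|\xi|^2
\le(1+2Lh)|z|^2+h\eta_h,\tag{2}
$$

where $\eta_h\ge0$ does not depend on $x$ or $t$, and $\eta_h\to2\varepsilon\delta+\sigma$.

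**Freeze.** Take $h=T/J$ with $J$ a positive integer. Set $Y_0=Z_0$ and

$$
Y_{j+1}=\begin{cases}Z_{(j+1)h}&\text{if }|Y_j|\le\varepsilon,\\[2pt] Y_j&\text{if }|Y_j|>\varepsilon.\end{cases}
$$

In both cases,

$$
\mathbb E\big[\,|Y_{j+1}|^2\ \big|\ X_0,X_h,\dots,X_{jh}\big]\le(1+2Lh)|Y_j|^2+h\eta_h.
$$

In the first case $Y_j=Z_{jh}$, so this is (2) together with the Markov property. In the second case it is trivial.

Take expectations and iterate, using $(1+2Lh)^J\le e^{2LT}$. Since $|Y_J|>\varepsilon$ whenever some $|Z_{jh}|>\varepsilon$, Markov's inequality gives

$$
\varepsilon^2\,\mathbb P\Big(\max_{0\le j\le J}|Z_{jh}|>\varepsilon\Big)
\le\mathbb E|Y_J|^2\le e^{2LT}\big(|Z_0|^2+T\eta_h\big).
$$

Now let $J\to\infty$ through powers of $2$. As $Z$ is right-continuous and $T$ is a grid point, the events on the left increase to $\{\sup_{t\le T}|Z_t|>\varepsilon\}$. This proves (1). ∎

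*Proof of the Theorem.* Condition on $G_\ell$ and $X_0^\ell$, and take $C=C^\ell$. Grouping the jumps by type gives

$$
b(x)=\sum_r\frac{\alpha_r^{G_\ell}(x)}{N_\ell}\,v_r,\qquad
a(x)=\frac2{N_\ell}\sum_r\frac{\alpha_r^{G_\ell}(x)}{N_\ell}.
$$

Let $A$ bound all the $|\tilde\alpha_r|$ on $[0,1]^{MK}$. The Lemma applies with

$$
\delta=\sqrt2\,R\,D_\ell,\qquad \sigma=\frac{2R(A+D_\ell)}{N_\ell}.\tag{3}
$$

By hypothesis, $|Z_0|$, $\delta$ and $\sigma$ tend to $0$ in probability. By (1), so does the conditional probability that $\sup_{t\le T}|Z_t|>\varepsilon$. That conditional probability is at most $1$, so its expectation also tends to $0$. ∎

## 4. Remarks

Nothing in this section is needed for the proof above.

### 4.1. The same proof with Dynkin's formula

The argument stays shorter than the usual one if standard martingale theory is taken for granted. Let $Q$ be the generator of $X$. Dynkin's formula states that, for $V(t,x)$ continuously differentiable in $t$ and a stopping time $\tau\le T$,

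$$
\mathbb E\,V(\tau,X_\tau)=V(0,X_0)+\mathbb E\int_0^\tau(\partial_t+Q)V(t,X_t)\,dt.
$$

Take $V=e^{-2Lt}|z|^2$ with $z=C(x)-c(t)$, and $\tau=T\wedge\inf\{t:|Z_t|>\varepsilon\}$. For $|z|\le\varepsilon$,

$$
(\partial_t+Q)V=e^{-2Lt}\Big(2\langle z,\,b(x)-F(c(t))\rangle+a(x)-2L|z|^2\Big)\le2\varepsilon\delta+\sigma.
$$

Hence

$$
e^{-2LT}\varepsilon^2\,\mathbb P\Big(\sup_{t\le T}|Z_t|>\varepsilon\Big)
\le\mathbb E\,V(\tau,X_\tau)\le|Z_0|^2+T(2\varepsilon\delta+\sigma),
$$

which is (1).

### 4.2. The rate of convergence

Put

$$
\rho_\ell=|C^\ell(X_0^\ell)-c_0|+D_\ell+N_\ell^{-1/2}.
$$

Then for every $\ell$ and every $\kappa\ge1$,

$$
\mathbb P\Big(\sup_{t\le T}|C^\ell(X_t^\ell)-c(t)|>\kappa\rho_\ell\Big)
\le\frac{e^{2LT}\big(1+2RT(A+3)\big)}{\kappa}.
$$

Indeed, $\rho_\ell$ is determined by the graph and the initial state, so we may apply (1) conditionally with $\varepsilon=\kappa\rho_\ell$. We have $|Z_0|\le\rho_\ell$, and (3) gives $\delta\le\sqrt2R\rho_\ell$ and $\sigma\le2R(A+1)\rho_\ell^2$. Substituting these and taking expectations proves the bound.

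None of the three terms in $\rho_\ell$ can be dropped. The first is the error at time $0$. For the other two, take $M=2$ and $K=1$. Start every node in state $1$, and let each move irreversibly to state $2$ at rate $1+\theta_N$, where $\theta_N\downarrow0$. With $\tilde\alpha_{1\to2}(u)=u_1$ and $\tilde\alpha_{2\to1}=0$, we have $D_\ell=\theta_N$ and $c_1(T)=e^{-T}$. The number of nodes in state $1$ at time $T$ is binomial with parameters $N$ and $e^{-(1+\theta_N)T}$. Their share therefore has bias of order $\theta_N$ and fluctuations of order $N^{-1/2}$.

### 4.3. Weaker regularity

It suffices to consider $\varepsilon\le1$. Inequality (2) then needs the Lipschitz condition only in the one-sided, local form

$$
\langle u-c(t),\,F(u)-F(c(t))\rangle\le L\,|u-c(t)|^2
\qquad\text{for }t\le T,\ |u-c(t)|\le1,
$$

with some $L\ge0$. The same proof thus applies to continuous $\tilde\alpha_r$ whenever a solution $c$ exists on $[0,T]$ and satisfies this condition. In particular, it covers locally Lipschitz propensities without truncation, such as the quadratic ones of the voter model in [1, Section 4].

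## References

1. M. Lücke, J. Heitzig, P. Koltai, N. Molkenthin and S. Winkelmann, *Large population limits of Markov processes on random networks*, arXiv:2210.02934.
2. T. G. Kurtz, *Solutions of ordinary differential equations as limits of pure jump Markov processes*, J. Appl. Probab. 7 (1970), 49–58; *Strong approximation theorems for density dependent Markov chains*, Stochastic Process. Appl. 6 (1978), 223–240.
3. R. W. R. Darling and J. R. Norris, *Differential equation approximations for Markov chains*, Probab. Surveys 5 (2008), 37–79.
4. P. K. Pollett, *From stochastic patch dynamics to Levins' time-dependent metapopulation model*, arXiv:2612.16245.
5. L. Warnke, *On Wormald's differential equation method*, arXiv:1905.08928.
6. B. Armbruster, *A simple and general proof for the convergence of Markov processes to their mean-field limits*, arXiv:1602.05224.
7. Yu. Averboukh, *Extremal shift rule for continuous-time zero-sum Markov games*, arXiv:1412.0643.
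8. H. J. Kushner, *Stochastic Stability and Control*, Academic Press, 1967.
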